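# Uniton Bundles by Gluing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Anand's theorem that based harmonic spheres in $U(N)$ correspond to holomorphic bundles with extra structure on the compactified tangent bundle of $\mathbb P^1$, with energy $4\pi$ times the second Chern number. The bundle is written down in two charts from the extended solution. Regluing the charts recovers the harmonic map, including its smoothness at infinity. The rationality of unitons follows in a few lines.

**Contents.** 1. Introduction. 2. The Canonical Frame. 3. Regluing. 4. The Bundle. 5. The Inverse Construction. 6. Energy and Chern Class. 7. Rationality.

## 1. Introduction

A *uniton* is a smooth harmonic map $S:\mathbb S^2\to U(N)$. We give $\mathbb S^2=\mathbb C\cup\{\infty\}$ the coordinate $z=x+iy$, and call $S$ *based* if $S(\infty)=1$. Write
$$A=\tfrac12S^{-1}dS=A'+A'',\qquad A'=A_z\,dz,\quad A''=A_{\bar z}\,d\bar z .$$
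The harmonic map equation is then
$$dA'=dA'',\tag{1.1}$$
and, with $|X|^2=\operatorname{tr}X^*X$,
$$\operatorname{energy}(S)=\frac12\int\big(|S^{-1}S_x|^2+|S^{-1}S_y|^2\big)\,dx\,dy=-4i\int_{\mathbb S^2}\operatorname{tr}A'\wedge A''.\tag{1.2}$$

Our aim is a direct proof of

**Theorem A** (Anand [An1]). *The space of based unitons in $U(N)$ is isomorphic to the space of rank $N$ uniton bundles. That is, there is a bijection $S\mapsto\mathcal V(S)$ onto the isomorphism classes of such bundles, and it preserves smooth families in both directions. Moreover*
$$c_2(\mathcal V(S))=\frac1{4\pi}\operatorname{energy}(S).$$

The bundles live on the ruled surface $\mathbb T=\mathbb P(\mathcal O\oplus\mathcal O(2))$. It is covered by two copies $T_0,T_\infty$ of $\mathbb C\times\mathbb P^1$, whose points we write $(\lambda,z)_0$ and $(\mu,w)_\infty$. They are identified along $U=T_0\cap T_\infty=\{\lambda\in\mathbb C^*\}$ by
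$$\mu=1/\lambda,\qquad w=-z/\lambda^2 .$$
Let $P_\lambda$ be the fibre over $\lambda$, and $G_\infty=\{z=\infty\}\cup\{w=\infty\}$ the section at infinity. The finite sections are
$$G_{a,b,c}:\qquad z=a+b\lambda-c\lambda^2,\qquad w=c-b\mu-a\mu^2 .\tag{1.3}$$
Time translation and the real structure are
$$\delta_t(\lambda,z)_0=(\lambda,z+t\lambda)_0,\qquad \delta_t(\mu,w)_\infty=(\mu,w-t\mu)_\infty,\qquad \sigma(\lambda,z)_0=(\bar\lambda,\bar z)_\infty ,$$
with $\sigma^2=\mathrm{id}$. In the notation of [An1], $z=2\eta$ and $w=-2\hat\eta$, and we have rescaled $b$ and $t$ by real constants.

The *real sections* are the $G_{a,b,\bar a}$ with $b$ imaginary. The second real structure of [An1] gives $b$ real instead. The choice will not matter, because all these curves are time translates of $G_{a,0,\bar a}$.

**Definition.** A *uniton bundle* is a holomorphic bundle $\mathcal V\to\mathbb T$ with the following properties and data.

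(a) It is trivial on $G_\infty$, on $P_\lambda$ for every $\lambda\in\mathbb C^*$, and on every real section.

(b1) It has a one-parameter family of holomorphic lifts $\tilde\delta_t$ of $\delta_t$, equal to the identity over $G_\infty$.

(b2) It has an antiholomorphic lift $\tilde\sigma:\mathcal V\to\mathcal V^*$ of $\sigma$ which induces a positive definite Hermitian form over each fixed point. We view $\tilde\sigma$ as a nondegenerate Hermitian pairing $h:\mathcal V_{\sigma p}\times\mathcal V_p\to\mathbb C$, antilinear in the first variable. For holomorphic sections $u,v$, the function $h(u(\sigma p),v(p))$ is holomorphic in $p$.

(c) It has a holomorphic frame $\phi$ over $P_{-1}$ fixed by $\tilde\sigma$, that is, $h(\phi(\sigma p),\phi(p))=1$.

Frames are rows of sections, so the pairing of two frames is a matrix. We take $t$ complex and $\tilde\delta_t$ holomorphic in $t$. Remark 2.4 shows that real $t$ gives the same notion.

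Ward [Wa] found the correspondence for $SU(2)$. Anand's proof for $U(N)$ passes through the Bogomolny equations and the twistor transform of Hitchin [Hi]. It extends the bundle to $G_\infty$ by Sobolev estimates for a $\bar\partial$-operator with discontinuous coefficients. For the converse it contracts $G_\infty$, using the theorem on formal functions, and compactifies the twistor fibration. The later time-dependent version [An3] has the same architecture, with a Cauchy-kernel iteration in place of the Sobolev argument. Plansangkate [Pl] computes $c_2$ in that setting on a blown-up correspondence space.

The discontinuity arises because the twistor transform identifies $\mathbb S^2$ with the fibre $P_\lambda$ by $z\mapsto z-\lambda^2\bar z$, which is not differentiable at infinity. This map differs from the identity by a time translation, under which uniton bundles are invariant. We therefore use $z\mapsto z$ in one chart and $z\mapsto\bar z$ in the other. The $\bar\partial$-operator is then smooth, the point $z=\infty$ needs no separate analysis, and the Chern form is an explicit multiple of the energy density. None of the machinery just listed is needed, and we use no result of [An1], [An2] or [An3].

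Several ideas are borrowed.

- The frame of §2, the recovery of the extended solution by comparing frames, and the use of cutoff connections for $c_2$ are in [An1, §§5, 11, 12], where the comparison is traced to Ward. Neighbourhoods of $P_0$ and $P_\infty$ are treated separately in [An2, §§3, 5].
- Segal [Sg] views an extended solution as a holomorphic map into the loop group, whose degree measures the energy. Atiyah [At] turns such maps into bundles on $\mathbb P^1\times\mathbb P^1$. Over one chart, our bundle is an instance of this.
- The gluing in §3 is modelled on Deligne's gluing and Simpson's twistor structures [Si].

What we add is Lemma 3.1, which identifies the reglued bundle with the restrictions of $\mathcal V$ to the finite sections and to $G_\infty$ at once, together with the resulting proof. The same construction gives Wood's conjecture, proved earlier in [Va2] and [An1].

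**Corollary B.** *The matrix entries of a uniton are rational functions of $x$ and $y$.*

In §§2–3 we encode a bundle by a matrix function. We construct $\mathcal V(S)$ in §4, invert the construction in §5, and compute $c_2$ in §6. Corollary B is proved in §7.

Besides the standard Lemma 2.1, we use two textbook facts. *Riemann's extension theorem* says that a continuous function which is holomorphic off a complex hypersurface is holomorphic. The *Koszul–Malgrange theorem* [KM] says that a smooth $\bar\partial$-operator with $\bar\partial^2=0$ on a complex vector bundle defines a holomorphic structure.

### Extended solutions

We recall the construction of Pohlmeyer [Po] and Uhlenbeck [Uh]. For any smooth $S:\mathbb S^2\to U(N)$, put
$$B_\lambda=(1+\lambda^{-1})A'+(1+\lambda)A'',\qquad\lambda\in\mathbb C^* .$$
Since $dA=-2A\wedge A$ and $B_\lambda\wedge B_\lambda=(2+\lambda+\lambda^{-1})A\wedge A$, we have
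$$dB_\lambda+B_\lambda\wedge B_\lambda=\tfrac12(\lambda^{-1}-\lambda)(dA'-dA'').\tag{1.4}$$
So $S$ is harmonic exactly when every $B_\lambda$ is flat. As $\mathbb S^2$ is simply connected, a based uniton has a unique *extended solution* $E_\lambda:\mathbb S^2\to GL(N,\mathbb C)$ with
$$E_\lambda^{-1}dE_\lambda=B_\lambda,\qquad E_\lambda(\infty)=1.\tag{1.5}$$
It is smooth in $(\lambda,z)$ and holomorphic in $\lambda$. Uniqueness and the identity $B_{1/\bar\lambda}^*=-B_\lambda$ give
$$E_{-1}=1,\qquad E_1=S,\qquad E_{1/\bar\lambda}^*E_\lambda=1.\tag{1.6}$$
The map $w\mapsto S(\bar w)$ is a based uniton with the same energy, and its extended solution is
$$\hat E_\mu(w)=E_{1/\mu}(\bar w).\tag{1.7}$$
Thus each computation with $E$ in $T_0$ also applies to $\hat E$ in $T_\infty$.

## 2. The Canonical Frame

On a trivial bundle over $\mathbb P^1$, a basis of one fibre extends uniquely to a holomorphic frame. We need this with parameters.

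**Lemma 2.1.** *Let $F_y$, $y\in Y$, be a smooth family of holomorphic bundles on $\mathbb P^1$, and let $p\in\mathbb P^1$. The set of $y$ for which $F_y$ is trivial is open. Over this set, a basis at $p$ depending smoothly on $y$ extends to a holomorphic frame $f_y$ depending smoothly on $y$. If the family and the basis are holomorphic in $y$, so is $f$.*

*Proof.* Suppose $F_{y_0}$ is trivial. Identify the nearby $F_y$ smoothly with it, and consider the operator $v\mapsto(\bar\partial_yv,\,v(p))$ on sections of Hölder class $C^{k,\alpha}$. It is invertible at $y_0$, because $H^0(\mathbb P^1,\mathcal O)=\mathbb C$ and $H^1(\mathbb P^1,\mathcal O)=0$. Hence it is invertible near $y_0$, with inverse smooth in $y$.

Applying the inverse to $(0,\text{basis})$ gives holomorphic sections which form a frame at $y_0$, and hence nearby. They are jointly smooth because $k\ge1$ is arbitrary. In the holomorphic case, $\partial f/\partial\bar y$ is holomorphic on each line and vanishes at $p$, so it is zero. ∎

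**Lemma 2.2.** *On a uniton bundle, $\phi$ extends uniquely to a frame $e$ over $U\cup G_\infty$ which is holomorphic on $U$ and on $G_\infty$. It satisfies*
$$\tilde\delta_t\,e(p)=e(\delta_tp),\qquad h(e(\sigma p),e(p))=1.\tag{2.3}$$

*Proof.* Extend $\phi$ from the point $P_{-1}\cap G_\infty$ along $G_\infty$, and then along the fibres $P_\lambda\subset U$ by Lemma 2.1. Each identity in (2.3) compares holomorphic sections of a trivial bundle on a compact curve, so it can be checked at one point of that curve. The first holds on $G_\infty$, hence on each $P_\lambda\subset U$. The second holds on $P_{-1}$, hence on $G_\infty$, hence on each $P_\lambda\subset U$. ∎

Since $U$ is dense, $e$ determines both lifts. An isomorphism of uniton bundles is therefore the same thing as a holomorphic isomorphism preserving $e$.

**Remark 2.4.** Suppose the lifts $\tilde\delta_t$ are given only for real $t$, with no regularity in $t$. Choose a holomorphic frame near a point $p\in P_0$, and write it as $eg$ off $P_0$. Since $\delta_tp=p$, for $t$ in any fixed disc about $0$ and $q\notin P_0$ close to $p$, the map $e(q)\mapsto e(\delta_tq)$ has matrix $g(\delta_tq)^{-1}g(q)$. The Laurent coefficients of this matrix of negative order in $\lambda$ are holomorphic in $t$. They vanish for real $t$, so they vanish identically. The same holds at $P_\infty$. Thus $\tilde\delta_t$ exists for all complex $t$, is holomorphic in $t$, and has inverse $\tilde\delta_{-t}$.

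## 3. Regluing

In this section $\mathcal V$ is any holomorphic bundle on $\mathbb T$ with a frame $e$ as in Lemma 2.2 and with lifts $\tilde\delta_t$, holomorphic in $t$, that preserve $e$. We assume nothing about $h$ or the real sections.

Define a holomorphic bundle $F$ on $\mathbb P^1_\lambda\times\mathbb P^1_z\times\mathbb P^1_w$ as follows.

- Over $\{\lambda\ne\infty\}$, pull $\mathcal V$ back by $(\lambda,z,w)\mapsto(\lambda,z)_0$.
- Over $\{\lambda\neq0\}$, pull it back by $(\lambda,z,w)\mapsto(1/\lambda,w)_\infty$.
- Over $\{\lambda\in\mathbb C^*\}$, identify the two pullbacks of $e$, and call the resulting frame $e$ again.

Write $F_{z,w}$ for the restriction of $F$ to the line $\mathbb P^1_\lambda\times\{(z,w)\}$.

**Lemma 3.1.** *We have $F_{\infty,\infty}=\mathcal V|_{G_\infty}$, and $F_{a,c}\cong\mathcal V|_{G_{a,b,c}}$ for all $a,b,c\in\mathbb C$. These identifications preserve $e$.*

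*Proof.* The first statement is immediate from the definition. By (1.3), $G_{a,b,c}$ consists of the points
$$\delta_{b-c\lambda}(\lambda,a)_0\qquad\text{and}\qquad\delta_{b+a\mu}(\mu,c)_\infty .$$
So $\tilde\delta_{b-c\lambda}$ and $\tilde\delta_{b+a\mu}$ are holomorphic isomorphisms from the two halves of $F_{a,c}$ to the two halves of $\mathcal V|_{G_{a,b,c}}$. Both send $e$ to $e$, so they agree on the overlap. ∎

The real sections and $G_\infty$ have now become a single family of lines, parametrised by the sphere $\Delta=\{(z,\bar z):z\in\mathbb S^2\}$.

Let $E_\lambda(z)\in GL(N,\mathbb C)$ be smooth on $\mathbb C^*\times\mathbb S^2$ and holomorphic in $\lambda$, with $E_{-1}=1$. Define $\hat E$ by (1.7). We say that $E$ *represents* $\mathcal V$ if the frames
$$s_0=e\,E_\lambda(z)\ \text{ at }(\lambda,z)_0,\qquad s_\infty=e\,\hat E_\mu(w)\ \text{ at }(\mu,w)_\infty\tag{3.2}$$
extend from $U$ to smooth frames over $T_0$ and $T_\infty$ respectively. By the definition of $F$, this says exactly that $eE$ extends to a smooth frame of $F$ over $\mathbb P^1\times\Delta$.

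**Proposition 3.3.**

(i) *$\mathcal V$ has a representative if and only if it is trivial on the real sections. The representative is unique, and $E_\lambda(\infty)=1$.*

(ii) *If $E$ is the representative, then $E_\lambda(z)=\mathcal E(\lambda,z,\bar z)$, where $f=e\,\mathcal E$ extends to a holomorphic frame of $F$ over $\mathbb P^1\times\Omega$ for some neighbourhood $\Omega$ of $\Delta$.*

(iii) *Two bundles with the same representative are isomorphic by a map preserving $e$.*

*Proof.* Suppose $E$ represents $\mathcal V$. By Riemann's theorem, $eE$ is a holomorphic frame of each $F_{z,\bar z}$, so $\mathcal V$ is trivial on the real sections by Lemma 3.1. This frame equals $e$ at $\lambda=-1$, so it is unique. On $F_{\infty,\infty}=\mathcal V|_{G_\infty}$ it must be $e$ itself, so $E_\lambda(\infty)=1$.

Conversely, suppose $\mathcal V$ is trivial on the real sections. By Lemma 3.1, $F_{z,\bar z}$ is trivial for every $z\in\mathbb S^2$, including $z=\infty$. Lemma 2.1 gives a neighbourhood $\Omega$ of $\Delta$ and a holomorphic frame $f$ over $\mathbb P^1\times\Omega$ equal to $e$ at $\lambda=-1$. Write $f=e\,\mathcal E$ and restrict to $\Delta$. This proves (i) and (ii).

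For (iii), the holomorphic isomorphism over $U$ which matches the frames $e$ also matches the frames (3.2). It therefore extends to a smooth isomorphism over $\mathbb T$, which is holomorphic by Riemann's theorem. ∎

## 4. The Bundle

Let $S$ be a based uniton with extended solution $E$. We turn (3.2) into a definition. Take trivial smooth bundles on $T_0$ and $T_\infty$ with frames $s_0$ and $s_\infty$, and glue them over $U$ by
$$s_0\,E_\lambda(z)^{-1}=s_\infty\,\hat E_\mu(w)^{-1}=:e .$$
Call the result $\mathcal V=\mathcal V(S)$.

**4.1 Holomorphic structure.** Declare $e$ to be holomorphic over $U$. By (1.5),
$$\bar\partial s_0=s_0\,(1+\lambda)A''.$$
The form $(1+\lambda)A''$ is smooth on all of $T_0=\mathbb C\times\mathbb S^2$, and the same computation applies in $T_\infty$. So $\bar\partial$ extends smoothly over $\mathbb T$, and $\bar\partial^2=0$ by continuity. By Koszul–Malgrange, $\mathcal V$ is a holomorphic bundle.

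The frame $e$ trivialises $\mathcal V$ on each $P_\lambda\subset U$. On $G_\infty\cap U$ we have $s_0=e=s_\infty$. So $e$ extends to a frame along $G_\infty$, which is holomorphic by Riemann's theorem. Put $\phi=e|_{P_{-1}}$.

**4.2 Time translation.** Over $U$, define $\tilde\delta_te(p)=e(\delta_tp)$. For $p=(\lambda,z)_0$ this reads
$$\tilde\delta_ts_0(p)=s_0(\delta_tp)\,M_t(p),\qquad M_t(p)=E_\lambda(z+t\lambda)^{-1}E_\lambda(z).$$
By (1.5), $M_t$ is the value at $r=1$ of the solution of
$$\frac{dM}{dr}=-(1+\lambda)\big(tA_z+\bar t\,\bar\lambda A_{\bar z}\big)\big|_{z+rt\lambda}\;M,\qquad M|_{r=0}=1 .$$
The pole at $\lambda=0$ has cancelled. Also $A_z$ and $A_{\bar z}$ are smooth on $\mathbb S^2$, since the vector field $\partial/\partial z$ is. Hence $M_t(p)$ is smooth and invertible for all $(t,p)\in\mathbb C\times T_0$. The same holds in $T_\infty$.

By Riemann's theorem the extended lift is holomorphic in $(t,p)$. By continuity it obeys the group law and is the identity over $G_\infty$.

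Now §3 applies to $\mathcal V$, and $E$ represents $\mathcal V$ by construction. So $\mathcal V$ is trivial on the real sections by Proposition 3.3(i).

**4.3 Reality.** Over $U$, define $h$ by $h(e(\sigma p),e(p))=1$. This pairing is Hermitian and holomorphic, and it fixes $\phi$. It is positive over the fixed points of $\sigma$, all of which lie in $U$. For $p=(\lambda,z)_0$,
$$h(s_\infty(\sigma p),s_0(p))=E_{1/\bar\lambda}(z)^*E_\lambda(z),\tag{4.4}$$
and this equals $1$ by (1.6). So $h$ extends continuously and nondegenerately to $p\in P_0$, and by Hermitian symmetry to $p\in P_\infty$. The extension is holomorphic by Riemann's theorem.

Thus $\mathcal V(S)$ is a uniton bundle with canonical frame $e$, represented by the extended solution of $S$.

## 5. The Inverse Construction

Let $\mathcal V$ be a uniton bundle, and take $E$ and $f=e\,\mathcal E$ from Proposition 3.3. Then $S=E_1$ is a smooth map $\mathbb S^2\to GL(N,\mathbb C)$ with $S(\infty)=1$.

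**Proposition 5.1.** *$S$ is a uniton, and $E$ is its extended solution.*

*Proof.* Formula (4.4) follows from (2.3) and (3.2), so it holds for $\mathcal V$. It shows that, for fixed $z$, the holomorphic function $H(\lambda)=E_{1/\bar\lambda}(z)^*E_\lambda(z)$ has a limit at $\lambda=0$. Since $H(1/\bar\lambda)=H(\lambda)^*$, it also has a limit at $\infty$. So $H\equiv H(-1)=1$, and $S$ is unitary.

Next fix $(z,w)\in\Omega\cap\mathbb C^2$. For $t$ and $\lambda$ near $0$, both
$$f(\lambda,z,w+t)\qquad\text{and}\qquad\tilde\delta_{-t}\,f(\lambda,z+t\lambda,w)$$
are frames of $\mathcal V$ at the point $(\lambda,z)_0$, holomorphic in $(t,\lambda)$. For $\lambda\neq0$ they equal $e\,\mathcal E(\lambda,z,w+t)$ and $e\,\mathcal E(\lambda,z+t\lambda,w)$. Differentiate at $t=0$ and express the results in the frame $f$. We find that
$$\mathcal E^{-1}\partial_w\mathcal E\quad\text{and}\quad\lambda\,\mathcal E^{-1}\partial_z\mathcal E\quad\text{are holomorphic at }\lambda=0 .$$
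The same argument in $T_\infty$ shows that
$$\mathcal E^{-1}\partial_z\mathcal E\quad\text{and}\quad\lambda^{-1}\mathcal E^{-1}\partial_w\mathcal E\quad\text{are holomorphic at }\lambda=\infty .$$
All these expressions vanish at $\lambda=-1$, where $\mathcal E=1$. By Liouville's theorem,
$$\mathcal E^{-1}\partial_z\mathcal E=(1+\lambda^{-1})\,\alpha,\qquad\mathcal E^{-1}\partial_w\mathcal E=(1+\lambda)\,\beta,$$
with $\alpha$ and $\beta$ independent of $\lambda$.

Now put $w=\bar z$. Setting $\lambda=1$ identifies $\alpha$ and $\beta$ with $A_z$ and $A_{\bar z}$. So $E_\lambda^{-1}dE_\lambda=B_\lambda$ on $\mathbb C$, and by continuity on $\mathbb S^2$. Every $B_\lambda$ is therefore flat, and $S$ is harmonic by (1.4). ∎

**5.2 The bijection.** The bundles $\mathcal V$ and $\mathcal V(S)$ are both represented by $E$, so they are isomorphic by Proposition 3.3(iii). Hence $S\mapsto\mathcal V(S)$ is surjective. It is injective because the isomorphism class of $\mathcal V(S)$ determines its representative $E$, and $E_1=S$.

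**5.3 Families.** By a smooth family of uniton bundles we mean a smooth bundle on $Y\times\mathbb T$ whose $\bar\partial$-operators and framings depend smoothly on $y\in Y$, each member being a uniton bundle.

If $S$ depends smoothly on $y$, then so does the solution of (1.5), and so does everything defined in §4. Conversely, $E$ is obtained from $\mathcal V$ by extending frames along $G_\infty$, then along the fibres, then along the lines $\mathbb P^1\times\{(z,\bar z)\}$. By Lemma 2.1 each step is smooth in $y$. The same reasoning applies to families which are continuous in the $C^\infty$ topology.

## 6. Energy and Chern Class

It remains to compute $c_2$ for $\mathcal V=\mathcal V(S)$. The curves $P_1$ and $G_\infty$ generate $H_2(\mathbb T)$, and $\mathcal V$ is trivial on both, so $c_1(\mathcal V)=0$. The curvature $R$ of any connection therefore satisfies
$$c_2(\mathcal V)=\frac1{8\pi^2}\int_{\mathbb T}\operatorname{tr}R\wedge R .$$

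In the frame $s_0$, the flat connection on $U$ which makes $e$ parallel has connection form $B_\lambda+C\,d\lambda$, where $C=E^{-1}\partial_\lambda E$. Choose smooth functions $\chi(\lambda)$ and $\psi(\lambda)$ such that

- $\chi=0$ near $0$, and $\chi=1$ for $|\lambda|\ge\frac14$;
- $\psi=0$ for $|\lambda|\le\frac12$, and $\psi=1$ for $|\lambda|\ge\frac34$.

Over $|\lambda|\le1$ use the smooth connection form
$$\theta=(1+\chi/\lambda)A'+(1+\lambda)A''+\psi\,C\,d\lambda ,$$
and over $|\mu|\le1$ use its analogue for $\hat E$. Both give the flat connection near $|\lambda|=1$, so they define a connection on $\mathcal V$.

Where $|\lambda|<\frac12$, we have $\psi=0$ and
$$R=d(\chi/\lambda)\wedge A'+d\lambda\wedge A''+(\cdots)\,dz\wedge d\bar z .$$
The last term has zero wedge product with every term, so
$$\operatorname{tr}R\wedge R=-2\,d(\chi/\lambda)\wedge d\lambda\wedge\operatorname{tr}(A'\wedge A'').\tag{6.1}$$
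Where $|\lambda|>\frac14$, we have $\chi=1$. There the flatness of $B_\lambda$ and its holomorphy in $\lambda$ show that every term of $R$ contains $d\lambda$. Both sides of (6.1) then vanish, so (6.1) holds for all $|\lambda|\le1$.

By Stokes' theorem,
$$\int_{|\lambda|\le1}d(\chi/\lambda)\wedge d\lambda=\oint\frac{d\lambda}{\lambda}=2\pi i .$$
Together with (1.2), this gives
$$\int_{\{|\lambda|\le1\}\times\mathbb S^2}\operatorname{tr}R\wedge R=-4\pi i\int_{\mathbb S^2}\operatorname{tr}A'\wedge A''=\pi\operatorname{energy}(S).$$
The half $|\mu|\le1$ contributes the same amount, since $S(\bar w)$ has the same energy. Hence $c_2(\mathcal V)=\operatorname{energy}(S)/4\pi$, and Theorem A is proved. ∎

**Remark 6.2.** The frame $e$ extends $\mathcal V|_{T_0}$ to a bundle on $\mathbb P^1\times\mathbb P^1$. By the same computation, that bundle has $c_1=0$ and $c_2=\operatorname{energy}(S)/8\pi$. This recovers Valli's theorem [Va1] that the energy lies in $8\pi\mathbb Z$.

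## 7. Rationality

*Proof of Corollary B.* After multiplying by a constant matrix we may assume that $S$ is based. Let $\mathcal F$ be the direct image of $F$ under the projection to $\mathbb P^1_z\times\mathbb P^1_w$. It is coherent by Grauert's direct image theorem. Evaluating sections at $\lambda=\pm1$ in the frame $e$ gives two morphisms $r_\pm:\mathcal F\to\mathcal O^N$.

Coherent analytic sheaves on a projective variety, and their morphisms, are algebraic [Se]. So $\mathcal F$ and $r_\pm$ are algebraic. Over $\Omega$ the frame $f$ is a basis of $\mathcal F$, with $r_-f=1$ and $r_+f=\mathcal E(1,z,w)$. Hence $r_-$ is generically invertible, and $\mathcal E(1,z,w)=r_+r_-^{-1}$ is rational in $z$ and $w$. Setting $w=\bar z$ gives $S$. ∎

## References

[An1] C. K. Anand, *Uniton bundles*, arXiv:dg-ga/9508011.

[An2] C. K. Anand, *A closed form for unitons*, arXiv:dg-ga/9512009.

[An3] C. K. Anand, *Ward's solitons*, Geom. Topol. **1** (1997), 9–20.

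[At] M. F. Atiyah, *Instantons in two and four dimensions*, Comm. Math. Phys. **93** (1984), 437–451.

[Hi] N. J. Hitchin, *Monopoles and geodesics*, Comm. Math. Phys. **83** (1982), 579–602.

[KM] J.-L. Koszul and B. Malgrange, *Sur certaines structures fibrées complexes*, Arch. Math. **9** (1958), 102–109.

[Pl] P. Plansangkate, *Compactified twistor fibration and topology of Ward unitons*, J. Geom. Phys. (2016), arXiv:1504.06038.

[Po] K. Pohlmeyer, *Integrable Hamiltonian systems and interactions through quadratic constraints*, Comm. Math. Phys. **46** (1976), 207–221.

[Se] J.-P. Serre, *Géométrie algébrique et géométrie analytique*, Ann. Inst. Fourier **6** (1956), 1–42.

[Sg] G. Segal, *Loop groups and harmonic maps*, in Advances in Homotopy Theory, London Math. Soc. Lecture Note Ser. **139** (1989), 153–164.

[Si] C. Simpson, *Mixed twistor structures*, arXiv:alg-geom/9705006.

[Uh] K. Uhlenbeck, *Harmonic maps into Lie groups (classical solutions of the chiral model)*, J. Differential Geom. **30** (1989), 1–50.

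[Va1] G. Valli, *On the energy spectrum of harmonic 2-spheres in unitary groups*, Topology **27** (1988), 129–136.

[Va2] G. Valli, *Interpolation theory, loop groups and instantons*, J. Reine Angew. Math. **446** (1994), 137–163.

[Wa] R. S. Ward, *Classical solutions of the chiral model, unitons, and holomorphic vector bundles*, Comm. Math. Phys. **128** (1990), 319–332.
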